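\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}^n}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title[The critical radius for isoperimetric cylinders]{The critical radius for isoperimetric cylinders in the product of a closed manifold with Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a closed manifold $X^k$, the cylinders $X\times B_r$ are isoperimetric in $X\times\R$ once $r$ passes a critical radius. We bound this radius explicitly for every $X$ and $n$, and show that it is asymptotic to $\sqrt{n/\ell_X}$ as $n\to\infty$, where $\ell_X$ is the logarithmic Sobolev constant. If $\Ric\geq k-1>0$ and $n\geq10$, we prove that the cylinder is the only isoperimetric region whenever $r^2\geq(n-1)/k$, and that every soap bubble with $H^2\leq k(n-1)$ bounds a cylinder. Both constants are exact for the round sphere, and the first statement fails in $S^2\times{\mathbb R}^9$. We also prove that large cylinders are isoperimetric for the mixed Euclidean--Gaussian density, as conjectured by Fusco, Maggi and Pratelli.
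\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a closed connected Riemannian manifold of dimension $k$ and $\mu$ is its volume measure, scaled to have total mass one. The volume $|E|$ and the perimeter $P(E)$ of a set $E\subset X\times\R$ are computed with $d\mu\,dy$. Sets that differ by a null set are identified.

\begin{defn}
A set is \textbf{isoperimetric} if it has least perimeter among the sets of its volume. A \textbf{cylinder} is a translate of $C_r=X\times B(0,r)$ along $\R$. The \textbf{critical radius} is
\[ r_*=r_*(X,n)=\inf\{r>0 : C_r \text{ is isoperimetric}\}. \]
\end{defn}

\begin{defn}
A \textbf{soap bubble} is a smooth, compact, connected, embedded hypersurface that bounds a bounded domain and has constant mean curvature $H$. Here $H$ is the sum of the principal curvatures, so that $\partial C_r$ has $H=(n-1)/r$.
\end{defn}

Gonzalo \cite{Go}, and independently Ritor\'e and Vernadakis \cite{RV}, proved that isoperimetric regions of large volume are cylinders. Gonzalo also proved that large soap bubbles bound cylinders if $\Ric\geq0$. Neither paper gives a value for the threshold. Our aim is to determine it.

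Three constants of $X$ appear. The first positive eigenvalue of $-\Delta$ is $\lambda_X$. The \textbf{logarithmic Sobolev constant} $\ell_X$ is the largest $\ell$ such that
\[ \ell\,\Ent f\leq\frac12\int_X\frac{|\nabla f|^2}{f}\,d\mu,\qquad \Ent f:=\int_X f\log f\,d\mu, \]
for all positive Lipschitz $f$ with $\int f\,d\mu=1$. The \textbf{Gaussian isoperimetric constant} $g_X$ is the largest $g$ such that every subset of $X$ of measure $q$ has $\mu$-perimeter at least $g\,I(q)$. Here $I=\Phi'\circ\Phi^{-1}$, and $\Phi$ is the standard normal distribution function. All three constants are positive for every closed $X$.

\begin{thm}\label{general}
For every $X$ and every $n\geq1$, cylinders are the only isoperimetric regions of volume $|C_r|$ when $r>r_*$. Moreover,
\[ \frac{n-1}{\lambda_X}\;\leq\; r_*(X,n)^2\;\leq\;\frac{n+1}{g_X^2},
\qquad\quad \lim_{n\to\infty}\frac{r_*(X,n)^2}{n}=\frac1{\ell_X}. \]
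\end{thm}

The lower bound is the known stability condition for $\partial C_r$, see \cite{RV}. Our two main results show that, under a positive Ricci bound and in high dimension, the stability threshold of the round sphere gives global rigidity. Call $(k,n)$ \textbf{admissible} if
\[ k\geq2\ \text{ and }\ n\geq10,\qquad\text{or}\qquad k\geq13\ \text{ and }\ n=9. \]

\begin{thm}\label{isop}
Let $(k,n)$ be admissible and let $X$ have $\Ric\geq k-1$. If $r^2\geq(n-1)/k$, then the isoperimetric regions of volume $|C_r|$ are exactly the cylinders. In particular the unit sphere has
\[ r_*(S^k,n)^2=\frac{n-1}{k}, \]
and a cylinder in $S^k\times\R$ is isoperimetric if and only if it is stable.
\end{thm}

\begin{thm}\label{bubble}
A soap bubble in $X\times\R$ with $H\leq H_0$ bounds a cylinder in each of the following cases.
\begin{enumerate}
\item[(a)] $(k,n)$ is admissible, $\Ric\geq k-1$, and $H_0=\sqrt{k(n-1)}$. For $X=S^k$ no larger $H_0$ will do.
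\item[(b)] $n\geq2$, $\Ric\geq0$, $X$ has diameter $D$, and $H_0=\dfrac{n-1}{4D\sqrt{k(k+2n-2)}}$.
\end{enumerate}
In both cases every other soap bubble lies in a cylinder of radius $(k+n-1)/H_0$, and so encloses at most the volume of that cylinder.
\end{thm}

Several earlier results bear on these. That large isoperimetric regions are cylinders is due to Duzaar and Steffen \cite{DS} for $n=1$, and to Pedrosa and Ritor\'e \cite{PR} for $X=S^1$. Castro \cite{Ca} treated compact factors with density. Petean and Ruiz \cite{PeR} and Ruiz and V\'azquez Ju\'arez \cite{RuV} gave explicit lower bounds for the isoperimetric profiles of products with $\R$, and Milman \cite{Mi} studied slabs. Seo \cite{Se} recently obtained an explicit sufficient radius for the fractional perimeter. To our knowledge the critical radius had not been computed for any $S^k\times\R$ with $k,n\geq2$.

For $X=S^1$ the behaviour of the unduloids is known to change with $n$, see \cite{PR,MM}. A restriction on $n$ is needed in Theorem~\ref{isop} as well.

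\begin{thm}\label{low}
If $2\leq n\leq8$, or if $(k,n)=(2,9)$, then $r_*(S^k,n)^2>(n-1)/k$.
\end{thm}

Thus the bound $n\geq10$ cannot be lowered for all $k\geq2$ at once. For $k,n\geq2$, the only pairs for which we do not decide whether all stable cylinders in $S^k\times\R$ are isoperimetric are those with $n=9$ and $3\leq k\leq12$.

Fusco, Maggi and Pratelli \cite{FMP} considered the same problem with $X$ replaced by Gauss space. They solved it for $n=1$ and conjectured that large cylinders are minimizing for $n>1$. We confirm this, with the exact radius when $n\geq9$.

\begin{cor}\label{gauss}
Let $X={\mathbb R}^h$ with the standard Gaussian measure. Then $n-1\leq r_*^2\leq n+1$ for every $n$, and $r_*^2=n-1$ for $n\geq9$. For $r>r_*$, cylinders are the only isoperimetric regions of volume $|C_r|$.
\end{cor}

The upper bound in Theorem~\ref{general} comes from touching the Euclidean profile from below with a Gaussian one. This idea goes back to Barthe and Maurey \cite{BM} and Barthe \cite{Ba}; see also \cite{Ros}, and \cite{Yu} for a recent use. Theorems \ref{isop} and \ref{bubble}(a) come from integrating the divergence of a suitable vector field on the hypersurface. The models for this are the rigidity theorem of Bidaut-V\'eron and V\'eron \cite{BV} for semilinear equations and the computation of Bakry and Ledoux \cite{BL}. The main new ingredient is the field (\ref{field}). It leaves a quartic remainder large enough to turn a bound on the mean curvature into a bound on the volume.

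Sections \ref{sec-slices} and \ref{sec-gaussian} prove Theorem~\ref{general} apart from the limit. Section~\ref{sec-symmetry} collects the facts we need about symmetric boundaries. Section~\ref{sec-height} gives a height and slope estimate, from which the limit and Theorem~\ref{bubble}(b) follow. The main integral inequality is in Section~\ref{sec-integral}, and it is applied in Section~\ref{sec-main}. Theorem~\ref{low} is proved in Section~\ref{sec-low}. The Appendix checks that a certain quadratic form is non-negative.

\section{Slices and dilations}\label{sec-slices}

Let $E$ have finite volume and perimeter. Write $E_x\subset\R$ for its slices and $\nu=(\nu_X,\nu_{\R})$ for its outer normal. For Borel $\psi\geq0$ the coarea formula gives
\begin{equation}\label{coarea}
\int_{\partial^*E}\psi\,|\nu_{\R}|=\int_X\Big(\int_{\partial^*E_x}\psi\Big)\,d\mu .
\end{equation}
Let $U(s)=n\,\omega_n^{1/n}s^{1-1/n}$, with $U(0)=0$, be the isoperimetric profile of $\R$. Then $P(C_r)=U(|C_r|)=n|C_r|/r$. If $\nu_X=0$ almost everywhere, then $1_E$ does not depend on $x$. If such a set is also isoperimetric, it is a cylinder, by the Euclidean isoperimetric theorem.

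As in \cite{RV} we use the dilations $E^s=\{(x,sy):(x,y)\in E\}$. They satisfy
\begin{equation}\label{dilation}
|E^s|=s^n|E|,\qquad P(E^s)=s^{n-1}\int_{\partial^*E}\sqrt{|\nu_{\R}|^2+s^2|\nu_X|^2}.
\end{equation}

\begin{lem}\label{scaling}
Let $|E|=|C_r|$. If $r>r_*$, then $P(E)\geq P(C_r)$, with equality only for cylinders. If $r\leq r_*$, then $P(E)\geq n|E|/r_*$. In particular, $C_r$ is isoperimetric exactly when $r\geq r_*$.
\end{lem}

\begin{proof}
If $r>r_*$, choose $s<1$ with $C_{sr}$ isoperimetric. Then
\[ s^{n-1}P(C_r)=P(C_{sr})\leq P(E^s)\leq s^{n-1}P(E), \]
and equality forces $\nu_X=0$. If $r\leq r_*$, take any $s$ with $sr>r_*$. Then $s^nP(E)\geq P(E^s)\geq ns^n|E|/(sr)$, and we let $sr\searrow r_*$.
\end{proof}

If $f>0$ is Lipschitz and $\int f\,d\mu=1$, the set $E=\{|y|<rf(x)^{1/n}\}$ has volume $|C_r|$, and
\begin{equation}\label{ratio}
\frac{P(E)}{P(C_r)}=\int_X\sqrt{f^{2-2/n}+\frac{r^2}{n^2}|\nabla f|^2}\;d\mu .
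\end{equation}
For $f=1+\varepsilon\phi$, with $\phi$ bounded, Lipschitz and of mean zero, this equals
\[ 1+\frac{\varepsilon^2}{2n^2}\int_X\big(r^2|\nabla\phi|^2-(n-1)\phi^2\big)\,d\mu+O(\varepsilon^3). \]
Hence $r_*^2\geq(n-1)/\lambda_X$.

\begin{lem}\label{approx}
Let $J$ be continuous on $[0,\infty)$ with $0\leq J\leq U$, and let $E$ have finite volume and perimeter. There are $f_i\in C_c^\infty(X)$, $f_i\geq0$, such that
\[ \int f_i\,d\mu\to|E|,\qquad\limsup_i\int_X\sqrt{J(f_i)^2+|\nabla f_i|^2}\,d\mu\leq P(E). \]
\end{lem}

\begin{proof}
Take non-negative $\phi_i\in C_c^\infty(X\times\R)$ with $\phi_i\to1_E$ in $L^1$ and $\int|\nabla\phi_i|\to P(E)$. Put $f_i=\int\phi_i\,dy$, $a_i=\int|\nabla_y\phi_i|\,dy$ and $f(x)=|E_x|$. By Minkowski's inequality,
\[ \int_{\R}|\nabla\phi_i|\,dy\geq\sqrt{a_i^2+|\nabla f_i|^2}. \]
Along a subsequence, $\phi_i(x,\cdot)\to1_{E_x}$ in $L^1(\R)$ for almost every $x$. For such $x$, lower semicontinuity gives $\liminf a_i\geq P(E_x)\geq J(f)$. So $(J(f)-a_i)^+\to0$ in $L^1(\mu)$. Also $J(f_i)\to J(f)$ in $L^1(\mu)$, because $f_i\to f$ in $L^1(\mu)$ and $J$ grows at most linearly. Therefore $(J(f_i)-a_i)^+\to0$ in $L^1(\mu)$, and the lemma follows.
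\end{proof}

\section{Gaussian comparison}\label{sec-gaussian}

In this section we prove the upper bound in Theorem~\ref{general}. Write $g=g_X$. By a theorem of Barthe and Maurey \cite{BM}, the inequality defining $g$ implies Bobkov's functional inequality: for every Lipschitz $f:X\to[0,1]$,
\begin{equation}\label{bobkov}
g\,I\Big(\int f\,d\mu\Big)\leq\int_X\sqrt{g^2I(f)^2+|\nabla f|^2}\,d\mu .
\end{equation}
Given $M>0$, define $J(s)=gM\,I(s/M)$ for $s\leq M$ and $J(s)=0$ for $s\geq M$. Since $I$ is concave, $J(s)/s$ is non-increasing. We claim that every Lipschitz $f\geq0$ satisfies
\begin{equation}\label{bobkov2}
\int_X\sqrt{J(f)^2+|\nabla f|^2}\,d\mu\geq J\Big(\int f\,d\mu\Big).
\end{equation}
We may assume $0<\int f\,d\mu<M$. Let $f_1=\min(f,M)$, $f_2=f-f_1$ and $a=\int f_1\,d\mu$. The left side of (\ref{bobkov2}) is
\[ \int\sqrt{J(f_1)^2+|\nabla f_1|^2}\,d\mu+\int|\nabla f_2|\,d\mu . \]
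The first term is at least $J(a)$, by (\ref{bobkov}). For $s>0$ the set $\{f_2>s\}$ has measure $q\leq a/M$, hence perimeter at least $gI(q)\geq qJ(a)/a$. By the coarea formula the second term is at least $(J(a)/a)\int f_2\,d\mu$. The sum is at least $(J(a)/a)\int f\,d\mu$, which proves (\ref{bobkov2}).

Now let $q\in(0,1)$ maximize $I(q)/q^{1-1/n}$, and set
\[ r=\frac{nq}{g\,I(q)},\qquad v=|C_r|,\qquad M=v/q . \]
Then $J(v)=nv/r=U(v)$, and $J/U$ is largest at $v$, so $J\leq U$. Lemma~\ref{approx} and (\ref{bobkov2}) give $P(E)\geq U(v)$ whenever $|E|=v$. Hence $r_*\leq r$.

To estimate $r$, write $q=1-\Phi(z)$. Then $I'(q)=z$, and $q/I(q)$ is the Mills ratio $R(z)=(1-\Phi(z))/\Phi'(z)$. The maximality of $q$ gives $zR=1-1/n$. So at this point $R'=zR-1=-1/n$ and $R''=R-z/n$. Sampford \cite{Sa} proved that $1/R$ is convex, that is, $RR''\leq2R'^2$. This reads $R^2\leq(n+1)/n^2$. Therefore $r^2=n^2R^2/g^2\leq(n+1)/g^2$.

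\section{Symmetry and regularity}\label{sec-symmetry}

From now on $n\geq2$, and we write $m=n-1$, $d=k+n$ and $\rho=|y|$.

\begin{defn}
A set is \textbf{normalized} if it has the form $\{\rho<u(x)\}$ for some $u:X\to[0,\infty)$. Its \textbf{axis} is $X\times\{0\}$.
\end{defn}

We use the following known facts.
\begin{itemize}
\item Isoperimetric regions in $X\times\R$ exist for every volume and are bounded \cite[p.~129]{Mo2}, \cite{Go,RV}.
\item Their boundaries are smooth with constant mean curvature outside a closed set of Hausdorff dimension at most $d-8$ \cite{Mo1}. By the monotonicity formula, the area of such a boundary in a small ball of radius $s$ is at most $Cs^{d-1}$.
\item Replacing each slice by the centered ball of the same volume does not increase perimeter \cite{RV}. So it takes an isoperimetric region to a normalized one.
\item By Alexandrov reflection, the region bounded by a soap bubble is normalized after a translation \cite[Section~3]{Go}.
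\end{itemize}

In this section and in Lemma~\ref{height} and Proposition~\ref{key}, $E=\{\rho<u\}$ is either a normalized isoperimetric region with $n\geq3$, or a normalized region bounded by a soap bubble. Let $S$ be its boundary and $S_0$ the regular part of $S$ off the axis. On $S_0$ the symbols $\nabla$, $\dv$ and $\Delta$ are intrinsic.

At a regular point on the axis, $\nu$ is fixed by $O(n)$ and so is tangent to the axis. Hence the regular part of $S$ meets the axis in a submanifold of codimension $n$ in $S$. It follows that there are compactly supported Lipschitz functions $\chi_i:S_0\to[0,1]$ with
\begin{equation}\label{cutoff}
\chi_i\to1\ \text{ pointwise},\qquad\int_{S_0}|\nabla\chi_i|^2\to0 .
\end{equation}
Indeed, for $n\geq3$ the compact set $S\setminus S_0$ is ${\mathcal H}^{d-3}$-null. Cover it by finitely many balls centered on it, with radii $s_l$ and $\sum s_l^{d-3}$ small, and take the minimum of the linear cutoffs of these balls. For a soap bubble with $n=2$, use the logarithmic cutoff around a submanifold of codimension two.

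On $S_0$ define
\[ w=\partial\rho/\partial\nu,\qquad\sigma=1-w^2=|\nabla\rho|^2=|\nu_X|^2,\qquad\kappa=w/\rho . \]
Since $E$ is normalized, $w\geq0$. The shape operator is $\kappa$ times the identity on the $m$-dimensional tangent space to the $O(n)$-orbit. Let $A$ be its restriction to the $k$-dimensional orthogonal complement, and write $\operatorname{tr}A=k\beta$. Then $H=m\kappa+k\beta$, and
\begin{gather}
\Delta\rho=\frac m\rho-Hw,\qquad\nabla w=A\nabla\rho,\label{eq-rho}\\
\Delta w=\Big(\frac{m\sigma}{\rho^2}-|A|^2-\Ric(\nu,\nu)\Big)w.\label{eq-w}
\end{gather}
Formulas (\ref{eq-rho}) hold because the ambient Hessian of $\rho$ is $1/\rho$ along the orbits and zero orthogonally to them. Formula (\ref{eq-w}), which is in \cite{Go}, is the Jacobi equation for $\langle\nu,\partial_{y_1}\rangle=w\,y_1/\rho$.

We have $w>0$ on $S_0$. Otherwise the strong maximum principle would give $w\equiv0$ on some component. On that component $\Delta\rho=m/\rho>0$, while $\int\chi_i\Delta\rho=-\int\langle\nabla\chi_i,\nabla\rho\rangle\to0$, a contradiction.

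Finally, $\frac12\Delta\rho^2=m+\sigma-H\rho w$. Integrating against $\chi_i$ and using the divergence theorem in $E$, we get
\begin{equation}\label{minkowski}
nH|E|=\int_S(m+\sigma).
\end{equation}
In particular $H>0$. By (\ref{coarea}) we have $P(E)\geq n\omega_n\int u^{n-1}d\mu\geq n|E|/\sup u$, so (\ref{minkowski}) also gives
\begin{equation}\label{maxu}
\sup u\geq m/H .
\end{equation}

\section{Height and slope estimates}\label{sec-height}

Following Serrin and Meeks, Gonzalo \cite{Go} bounds the height with functions of the form $\rho-\Lambda w$. For the right value of $\Lambda$ the same function bounds the slope too.

\begin{lem}\label{height}
Suppose $\Ric\geq-K$, with $K\geq0$, and $H>\sqrt{kK}$. Let
\[ \Lambda=\frac{m+k}{H-\sqrt{kK}}. \]
Then $\rho\leq\Lambda w$ on $S_0$. Moreover $u\leq\Lambda$, and $\sqrt{\Lambda^2-u^2}$ is $1$-Lipschitz on $X$.
\end{lem}

\begin{proof}
Let $\phi=\rho-\Lambda w$. From (\ref{eq-rho}), (\ref{eq-w}) and $|A|^2\geq k\beta^2$,
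\[ \Delta\phi\geq\frac{m\sigma}{\rho^2}\,\phi+\Lambda w\Big(k\beta\big(\beta-\tfrac1\Lambda\big)-K\Big). \]
Where $\phi>0$ we have $\kappa<1/\Lambda$, hence $\beta>1/\Lambda+\sqrt{K/k}$, hence $\Delta\phi>0$. Since $\phi^+$ is bounded, integration by parts gives
\[ \int\chi_i^2\,\phi^+\Delta\phi\leq\int(\phi^+)^2|\nabla\chi_i|^2\to0 . \]
Thus $\phi\leq0$, and in particular $u\leq\Lambda$.

It follows that $|\nu_X|\leq w\sqrt{\Lambda^2-\rho^2}/\rho$. For a smooth vector field $Z$ on $X$, the divergence theorem and (\ref{coarea}) then give
\[ \Big|\int_X\omega_nu^n\dv Z\,d\mu\Big|=\Big|\int_S\langle Z,\nu\rangle\Big|\leq n\omega_n\int_X|Z|\,u^{n-2}\sqrt{\Lambda^2-u^2}\,d\mu . \]
So $u^n$ has a Lipschitz representative, and
\begin{equation}\label{slope}
u\,|\nabla u|\leq\sqrt{\Lambda^2-u^2}\qquad\text{a.e. on }\{u>0\}.
\end{equation}
For $\Lambda'>\Lambda$, the continuous function $\sqrt{\Lambda'^2-u^2}$ has gradient at most $1$ on the open set $\{u>0\}$ and is constant outside it. It is therefore $1$-Lipschitz, and we let $\Lambda'\searrow\Lambda$.
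\end{proof}

\begin{proof}[End of the proof of Theorem \ref{general}]
Only the limit remains. Fix $R>0$ and let $r=R\sqrt n$.

Suppose $R^2<1/\ell_X$. Choose $f$ with $\Ent f>\frac{R^2}2\int|\nabla f|^2/f$. As $n\to\infty$, the ratio (\ref{ratio}) is
\[ 1+\frac1n\Big(\frac{R^2}2\int\frac{|\nabla f|^2}f\,d\mu-\Ent f\Big)+O(n^{-2}). \]
So $r_*>r$ for large $n$.

Now suppose $R^2>1/\ell_X$, and assume that $r_*>r$ for infinitely many $n$. For each such $n$ let $E$ be a normalized isoperimetric region of volume $|C_r|$, so that $P(E)<P(C_r)$. Lemma~\ref{scaling} and (\ref{minkowski}) give $m/r_*\leq H\leq n/r$. By Section~\ref{sec-gaussian}, $H$ is therefore comparable to $\sqrt n$. Fix $K\geq0$ with $\Ric\geq-K$. Lemma~\ref{height} applies for large $n$, with $\Lambda\to\infty$ and $\Lambda H/m\to1$.

By (\ref{maxu}), the function $\sqrt{\Lambda^2-u^2}$ is $o(\Lambda)$ at some point. Being $1$-Lipschitz, it is uniformly $o(\Lambda)$. Thus $u/\Lambda\to1$ uniformly, and $|\nabla u|\to0$ uniformly by (\ref{slope}). Since $u$ takes the value $r$, also $u/r\to1$ uniformly. Put $f=(u/r)^n$. Using $f^{-1/n}\geq1-\frac1n\log f$ and $\nabla u=u\nabla f/(nf)$, we obtain
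\[ \frac{P(E)}{P(C_r)}=\int_Xf^{1-1/n}\sqrt{1+|\nabla u|^2}\,d\mu\geq1-\frac{\Ent f}n+\frac{R^2-o(1)}{2n}\int_X\frac{|\nabla f|^2}f\,d\mu . \]
The right side is at least $1$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bubble}(b)]
Let $a=m/H$. The hypothesis says $D\leq a/(4\sqrt{k(k+2m)})$, and Lemma~\ref{height} holds with $\Lambda=(1+k/m)a$. Let $u_0$ and $u_1$ be the minimum and maximum of $u$. If $u_0>0$, then $u$ is smooth because $w>0$, and
\begin{equation}\label{cmc}
\frac{mw}u-\dv_X(w\nabla u)=H,\qquad w=(1+|\nabla u|^2)^{-1/2}.
\end{equation}
At a minimum this gives $u_0\leq a$. So $u_0\leq a$ in any case, and by (\ref{maxu}) $u$ takes the value $a$.

Let $c=\sqrt{\Lambda^2-a^2}=a\sqrt{k(k+2m)}/m$. Then $|\sqrt{\Lambda^2-u^2}-c|\leq D$ everywhere. Since $cD\leq a^2/(4m)$ and $D^2\leq a^2/(32m)$, we find
\[ 1-\frac{17}{32m}\leq\frac{u^2}{a^2}\leq1+\frac1{2m}. \]
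In particular $u_0>0$. Multiply (\ref{cmc}) by $u-\bar u$, where $\bar u$ is the mean of $u$, and integrate over $X$:
\[ \int w|\nabla u|^2=m\int\frac{w(u-\bar u)^2}{u\bar u}+\frac m{\bar u}\int(1-w)(u-\bar u). \]
We have $u_0/\Lambda\leq w\leq1$ and $1-w\leq\frac12w|\nabla u|^2$. Also $\lambda_X\geq\pi^2/D^2$, by Zhong and Yang \cite{ZY}. So the right side is at most $\int w|\nabla u|^2$ multiplied by
\[ \frac{m\Lambda D^2}{\pi^2u_0^3}+\frac m4\cdot\frac{u_1^2-u_0^2}{u_0^2}\;\leq\;\frac1{16\pi^2}\Big(\frac{32}{15}\Big)^{3/2}+\frac{11}{20}\;<\;1 . \]
Hence $u$ is constant.
\end{proof}

\section{An integral inequality}\label{sec-integral}

\begin{prop}\label{key}
If $(k,n)$ is admissible and $\Ric\geq k-1$, then
\[ \Big(k-\frac{H^2}m\Big)\int_S\sigma+\frac{2H^2}{m^2}\int_S\sigma^2\leq0 . \]
\end{prop}

\begin{proof}
Set
\[ \tau=\frac{k-1}k,\qquad p=\frac mk,\qquad t=\frac\sigma{w^2}=\frac\sigma{1-\sigma}. \]
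Then $H/m=\kappa+\beta/p$ and $\sigma/\rho^2=\kappa^2t$. Define $b$ by $\langle A\nabla\rho,\nabla\rho\rangle=b\sigma$, with $b=\beta$ where $\sigma=0$, and write $b=\beta+\tau e$. We have
\[ |\nabla\log w|^2\geq b^2t,\qquad|A|^2\geq b^2+\frac{(k\beta-b)^2}{k-1}=k\beta^2+\tau e^2,\qquad\Ric(\nu,\nu)\geq\tau k\sigma . \]
So (\ref{eq-w}) gives
\begin{equation}\label{logw}
-\Delta\log w\geq k\beta^2+\tau e^2+b^2t-m\kappa^2t+\tau k\sigma .
\end{equation}

Let $V=\nabla\rho/w$. From (\ref{eq-rho}), and because $H$ is constant,
\[ \dv V=(m\kappa-b)t-k\beta,\qquad V\kappa=\kappa t(b-\kappa),\qquad V\beta=-p\,V\kappa,\qquad V\sigma=-2b\sigma . \]
For constants $\gamma,\delta,\epsilon$ to be chosen, consider the vector field
\begin{equation}\label{field}
Y=-\nabla\log w+(F\beta+G\kappa)\,V,
\end{equation}
where $F(\sigma)=(1-\sigma)(1+\epsilon\sigma)$ and $G(\sigma)=\tau(\gamma\sigma+\delta\sigma^2)$. The formulas above give
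\[ \dv Y\geq T+\tau\Big[\Big(k-\frac{H^2}m\Big)\sigma+\frac{2H^2}{m^2}\sigma^2\Big], \]
where
\begin{equation}\label{T}
\begin{aligned}
T={}&k\beta^2+\tau e^2+b^2t-m\kappa^2t+\tau(m\sigma-2\sigma^2)(\kappa+\beta/p)^2\\
&+G\,\big[(m-1)\kappa^2t-k\beta\kappa\big]-2\sigma G'\,b\kappa\\
&+F\,\big[t(m\kappa\beta-b\beta-pb\kappa+p\kappa^2)-k\beta^2\big]-2\sigma F'\,b\beta .
\end{aligned}
\end{equation}
For fixed $\sigma$ this is a quadratic form in $(\kappa,\beta,e)$. By Lemma~\ref{form} in the Appendix, we can choose the constants so that $T\geq0$.

It remains to justify integrating over $S_0$. The set $S\cap\{\rho<s\}$ is covered by $Cs^{-k}$ balls of radius $2s$, so its area is at most $Cs^m$. Since $m\geq8$, we get $1/\rho\in L^2(S)$. By (\ref{eq-w}),
\[ |\nabla\log w|^2\leq-\Delta\log w+m/\rho^2 . \]
Testing with $\chi_i^2$ and using Young's inequality shows that $\nabla\log w\in L^2(S_0)$. Moreover $|V|^2=t$, $|F|\leq Cw^2$, $|\beta|\leq C(1+1/\rho)$ and $\kappa^2t\leq\rho^{-2}$. Hence $|(F\beta+G\kappa)V|\leq C(1+1/\rho)$, and $Y\in L^2(S_0)$. By (\ref{cutoff}),
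\[ \tau\int\chi_i\Big[\Big(k-\frac{H^2}m\Big)\sigma+\frac{2H^2}{m^2}\sigma^2\Big]\leq\int\chi_i\dv Y=-\int\langle\nabla\chi_i,Y\rangle\to0 . \]
The bracket is bounded, so the proposition follows.
\end{proof}

\section{Proof of Theorems \ref{isop} and \ref{bubble}}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{isop}]
Let $r^2\geq m/k$, and let $E$ be a normalized isoperimetric region of volume $|C_r|$. Let $\bar\sigma$ be the mean of $\sigma$ over $S$, and put $z=\bar\sigma/m$. Since $P(E)\leq P(C_r)=n|E|/r$, identity (\ref{minkowski}) gives
\[ 0<H\leq\frac mr\,(1+z). \]
Suppose $z>0$. The mean of $\sigma^2$ is at least $\bar\sigma^2$, so Proposition~\ref{key} gives $km\leq H^2(1-2z)$. Therefore
\[ km\leq\frac{m^2}{r^2}(1+z)^2(1-2z)=\frac{m^2}{r^2}(1-3z^2-2z^3)<km, \]
which is absurd. Thus $\nu_X=0$ and $E=C_r$.

Now let $E$ be any isoperimetric region of volume $|C_r|$. Its symmetrization is $C_r$, so $|E_x|=\omega_nr^n$ for almost every $x$. By (\ref{coarea}),
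\[ P(C_r)=P(E)\geq\int_{\partial^*E}|\nu_{\R}|=\int_XP(E_x)\,d\mu\geq P(C_r). \]
So $\nu_X=0$ and $E$ is a cylinder. For $X=S^k$ we have $\lambda_X=k$, and the lower bound of Theorem~\ref{general} gives $r_*^2=m/k$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{bubble}]
In case (a), if $H^2\leq km$ then Proposition~\ref{key} forces $\sigma\equiv0$, so the bubble bounds a cylinder.

For sharpness, consider (\ref{cmc}) for rotationally symmetric functions on $S^k$. Its linearization at the constant solution $u=m/H$ is $-\Delta-H^2/m$. The eigenvalue $k$ is simple among such functions, and $H^2/m$ crosses it transversally. By the Crandall--Rabinowitz theorem \cite{CR}, there are non-constant positive solutions with $H^2$ arbitrarily close to $km$.

The last assertion of the theorem is Lemma~\ref{height} with $K=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gauss}]
Sections \ref{sec-slices} and \ref{sec-gaussian} do not use the compactness of $X$. They apply to Gauss space, which has $\lambda_X=g_X=1$, and they give everything except $r_*^2\leq m$ for $n\geq9$.

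For this, let $v=|C_{\sqrt m}|$, and let $f\in C_c^\infty({\mathbb R}^h)$ be non-negative with $\int f\,d\mu>v$. View $f+\varepsilon$ as a function of the first $h$ coordinates on the sphere $S^k$ of radius $\sqrt k$. By Theorem~\ref{isop}, for large $k$ the critical radius of this sphere is $\sqrt m$. The coordinate projection is $1$-Lipschitz, and it takes the uniform measure to a measure that converges weakly to $\mu$ as $k\to\infty$. Compare the normalized set with slice volumes $f+\varepsilon$ to a cylinder, then let $k\to\infty$ and $\varepsilon\to0$. The result is
\[ \int\sqrt{U(f)^2+|\nabla f|^2}\,d\mu\geq U\Big(\int f\,d\mu\Big). \]
Lemma~\ref{approx} with $J=U$ now gives $P(E)\geq U(|E|)$ whenever $|E|>v$.
\end{proof}

\section{Low dimensions}\label{sec-low}

In this section we prove Theorem~\ref{low}. Let $X=S^k$, $r^2=m/k$ and $\alpha=m/n$, so that $r^2/n^2=\alpha(1-\alpha)/k$. For $f=1+\psi$ with $\int\psi\,d\mu=0$, the ratio (\ref{ratio}) is $1+\alpha(1-\alpha){\mathcal E}(\psi)+O(\|\psi\|_{C^1}^5)$, where
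\begin{align*}
{\mathcal E}(\psi)=\int_X\Big[&-\frac{\psi^2}2+\frac{2-\alpha}6\psi^3-\frac{(2-\alpha)(3-\alpha)}{24}\psi^4\\
&+\frac{|\nabla\psi|^2}{2k}\Big(1-\alpha\psi+\frac{\alpha(\alpha+1)}2\psi^2\Big)-\frac{\alpha(1-\alpha)}{8k^2}|\nabla\psi|^4\Big]d\mu .
\end{align*}
Let $z$ be a linear function with $\int z^2d\mu=1$. Then $|\nabla z|^2=k+1-z^2$ and $\int z^4d\mu=3(k+1)/(k+3)$, and $z^2-1$ is an eigenfunction with eigenvalue $2(k+1)$. For $\psi=\varepsilon z+\varepsilon^2s(z^2-1)$ the terms of ${\mathcal E}$ of order less than four vanish. The coefficient of $\varepsilon^4$ is
\[ \frac{k+2}{k+3}\,s^2+\frac{2k-(3k+1)\alpha}{k+3}\,s+\frac{k+1}{8(k+3)}\Big[\alpha^2+7\alpha-6-\frac{k+2}k\alpha(1-\alpha)\Big]. \]
Its minimum over $s$ is $\Pi_k(n)/\big(4k(k+2)(k+3)n^2\big)$, with
\[ \Pi_k(n)=k(k+1)n^2+(k+1)(k^2-9k-2)n-2(4k^3+k^2-2k-1). \]
This polynomial is convex in $n$. It is negative at $n=0$, and $\Pi_k(8)=-2k^2-20k-14<0$. So it is negative for $2\leq n\leq8$. Also $\Pi_2(9)=-8$. In all these cases $C_r$ is not isoperimetric, and Lemma~\ref{scaling} gives $r_*>r$.

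\section*{Appendix: the quadratic form}

\begin{lem}\label{form}
If $(k,n)$ is admissible, there are constants $\gamma,\delta,\epsilon$ such that the form $T$ in (\ref{T}) is non-negative for all $\sigma\in[0,1)$ and all real $\kappa,\beta,e$.
\end{lem}

\begin{proof}
We always take
\[ j=\frac{m-4}{k+2},\qquad\gamma=2+j=\frac{m+2k}{k+2}. \]
Then $2\tau\gamma+p=4+3j$. We shall use $Ft=\sigma(1+\epsilon\sigma)$, $t=\sigma+\sigma t$ and $m-p=\tau m$. In (\ref{T}), the coefficient of $b\beta$ is $\sigma(1-2\epsilon+3\epsilon\sigma)$ and that of $b\kappa$ is $-\sigma L$, where
\[ L=4+3j+(4\tau\delta+p\epsilon)\sigma . \]
Replace $b^2t$ by the smaller quantity $b^2(\sigma+\sigma^2)$, and substitute $b=\beta+\tau e$. The terms in $\sigma\kappa^2$ cancel. The term in $\sigma\beta\kappa$ has coefficient $\tau(m+2k-(k+2)\gamma)=0$. With $\xi=\sigma\kappa$ and $\eta=\sigma\beta$, what remains is
\begin{equation}\label{T2}
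\begin{aligned}
T/\tau\geq{}&(1+\tau\sigma+\tau\sigma^2)e^2-L\,e\xi+(N_0+N_1t)\xi^2\\
&+\big[3-2\epsilon+(3\epsilon+2)\sigma\big]e\eta+\Big[m\epsilon-(k+4)\delta-\frac4p\Big]\xi\eta\\
&+\Big[\frac{(k+3)\epsilon+1}\tau-\frac2{p^2}\Big]\eta^2+\Big[\frac m{p^2}-\frac{(k+2)(\epsilon-1)}\tau\Big]\sigma\beta^2,
\end{aligned}
\end{equation}
where
\[ N_0=(m-1)\gamma-m-2+\frac{m(\epsilon-1)}{k-1},\qquad N_1=(m-1)(\gamma+\delta)-\frac{km}{k-1}. \]

\medskip
\textbf{First case: $(k,m)\neq(2,9)$.} Take $\epsilon=1$ and $\delta=m/(k+4)$. Then $L=4+3j+5\delta\sigma$. With $x=\beta/p$, the terms of (\ref{T2}) that display $p$ add up to
\[ \sigma\big[(m-2\sigma)x^2-4x\xi\big]\geq-\frac{4\sigma}{m-2\sigma}\,\xi^2\geq-\frac t2\,\xi^2, \]
because $m\geq8$. The other terms containing $\eta$ are
\[ \frac{k+4}\tau\eta^2+(1+5\sigma)e\eta\geq-\frac{\tau(1+5\sigma)^2}{4(k+4)}\,e^2 . \]
Thus $T/\tau\geq{\mathcal D}e^2-Le\xi+Q\xi^2$, with
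\[ {\mathcal D}=1+\tau\Big(\sigma+\sigma^2-\frac{(1+5\sigma)^2}{4(k+4)}\Big)>0,\qquad Q=N_0+\big(N_1-\tfrac12\big)t . \]
It suffices to prove
\begin{equation}\label{disc}
4{\mathcal D}Q\geq L^2 .
\end{equation}

We first show that, for fixed $k$ and $\sigma$, if (\ref{disc}) holds at some $m_0\geq8$ then it holds for all $m\geq m_0$. The quantity ${\mathcal D}$ does not depend on $m$. Each of $N_0$ and $N_1-\frac12$ is a quadratic polynomial in $m$ that is negative at $m=1$, with leading coefficient at least $1/(k+2)$ and linear coefficient at most $(k-3)/(k+2)$. Hence $Q=c_2m^2+c_1m+c_0$ with $c_2>0$ and $c_1\leq(k-1)c_2$. Since $Q(1)<0<Q(m_0)$, it has real roots $m_1,m_2<m_0$. For $m\geq m_0$,
\[ \frac{\partial_mQ}Q=\frac1{m-m_1}+\frac1{m-m_2}\geq\frac4{2m+c_1/c_2}\geq\frac2{m+(k-1)/2}. \]
On the other hand $L=cm+4(k-1)/(k+2)$ with $0<c\leq8/(k+2)$. So $\partial_mL/L\leq1/(m+(k-1)/2)$, and $Q/L^2$ is non-decreasing in $m$.

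Three initial values are left. In each of them $N_1>\frac12$, and we use $t\geq\sigma+\sigma^2$.

(i) $m=9$, $k\geq3$. Here $0<j\leq1$ and $0<\delta<1.3$. For integers $k\geq3$ we have $\tau/(4(k+4))\leq1/42$, $\tau\geq2/3$ and $9/(k-1)\leq4.5j$. Hence
\[ 4{\mathcal D}\geq3.9+1.7\sigma,\qquad N_0=5+8j,\qquad N_1-\tfrac12\geq6.5+3.5j+8\delta . \]
It follows that
\begin{align*}
4{\mathcal D}Q-L^2\geq{}&(3.5+7.2j-9j^2)+(33.85+27.25j-8.8\delta-30j\delta)\,\sigma\\
&+(25.35+31.2\delta-25\delta^2)\,\sigma^2 .
\end{align*}
All three coefficients are positive in the stated ranges.

(ii) $m=10$, $k=2$. Here $4{\mathcal D}=(47+14\sigma-\sigma^2)/12\geq3.9+\sigma$, $Q=19.5+26t$ and $L=8.5+\frac{25}3\sigma$. So
\[ 4{\mathcal D}Q-L^2\geq3.8-20.8\sigma+57\sigma^2, \]
and this polynomial has negative discriminant.

(iii) $m=8$, $k\geq13$. Here $0<j\leq4/15$ and $0<\delta<1/2$. We have
\[ 4{\mathcal D}\geq4-j/4\geq3.9,\qquad N_0=4+7j,\qquad N_1-\tfrac12\geq4.8+7\delta,\qquad4+3j\leq4.8 . \]
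Therefore
\[ 4{\mathcal D}Q-L^2\geq j(3-10.75j)+(18.72-20.7\delta)\,\sigma+(18.72+27.3\delta-25\delta^2)\,\sigma^2, \]
and again all three coefficients are positive.

\medskip
\textbf{Second case: $(k,m)=(2,9)$.} Take $\epsilon=19/18$ and $\delta=2$. The last bracket in (\ref{T2}) vanishes, and the right side of (\ref{T2}) becomes
\[ \Big(1+\frac{\sigma+\sigma^2}2\Big)e^2-\frac{31+35\sigma}4\,e\xi+\Big(\frac{31}2+24t\Big)\xi^2+\frac{(16+93\sigma)e-61\xi}{18}\,\eta+\frac{1009}{81}\,\eta^2 . \]
The two terms containing $\eta$ add up to at least $-\big((16+93\sigma)e-61\xi\big)^2/16144$. Expanding this square, we get
\[ T/\tau\geq(0.98+0.27\sigma)e^2-(7.63+8.05\sigma)|e\xi|+(15.25+24\sigma+24\sigma^2)\xi^2 . \]
Finally,
\[ 4(0.98+0.27\sigma)(15.25+24\sigma+24\sigma^2)-(7.63+8.05\sigma)^2\geq1.5-12.3\sigma+55\sigma^2, \]
and the last polynomial has negative discriminant. So $T\geq0$ in this case too.
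\end{proof}

\end{document}
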